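\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The Radical Series of the $p$-Modular Descent Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All powers of the radical of the $p$-modular descent algebra are
determined for the Coxeter groups of types $A$ and $B$ and for every
prime $p$. This gives the Loewy layers of the projective modules and,
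in particular, the quivers. The nilpotency index of the radical is found
for every classical type and every prime.
\end{abstract}

\section{Introduction}

The radical of a descent algebra is known in every characteristic. Its
powers, which govern the quiver and the Loewy structure of the algebra,
are much less well understood when the characteristic divides the order
of the group. In this paper we determine all of them in types $A$ and
$B$, with no restriction on the prime.

Let $(W,S)$ be a finite Coxeter system. For $K\subseteq S$ let $x_K$ be
the sum of the minimal length representatives of the left cosets of the
parabolic subgroup $W_K$. Solomon \cite{Sol} proved that the $x_K$ span a
subring of $\mathbb{Z}W$, in which $x_Jx_K$ is a sum of elements $x_L$
with $L\subseteq K$. Its reduction modulo a prime $p$ is the $p$-modular
descent algebra $\Sigma(W,p)$. Write $\lambda_K(x)$ for the coefficient of
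$x_K$ in $xx_K$. Then $\lambda_K(x_J)$ is the number of points of $W/W_J$
fixed by a Coxeter element of $W_K$. Our starting point is a theorem of
Atkinson, Pfeiffer and van Willigenburg.

\begin{theorem}[\cite{APW}]\label{apw}
The radical of $\Sigma(W,p)$ is spanned by the elements $x_J-x_K$ with
$J$ conjugate to $K$ and the elements $x_J$ with
$p\mid[N_W(W_J):W_J]$. The irreducible representations of $\Sigma(W,p)$
are the one-dimensional representations $\lambda_K$.
\end{theorem}

By this theorem the powers of the radical commute with extension of
scalars. We shall regard $\Sigma(W,p)$ as an algebra over the algebraic
closure $k$ of $\mathbb{F}_p$.

In characteristic zero the Loewy series in type $A$ was found by
Blessenohl and Laue \cite{BL1,BL2}. Schocker \cite{Sch} described the
quiver in type $A$, and Saliola \cite{Sal1} found the quivers in types $A$
and $B$ whenever the characteristic does not divide $|W|$. The nilpotency
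index in characteristic zero is known for all types by the work of
Bonnaf\'e and Pfeiffer \cite{BP} and Saliola \cite{Sal2}.

In characteristic $p$, Atkinson and van Willigenburg \cite{AW} found the
nilpotency index in type $A$. Benson and Lim \cite{BeL} showed that the
quiver agrees with that in characteristic zero for primes outside a finite
set depending on $W$. Erdmann and Lim \cite{EL1,EL2} classified the
representation types, apart from $E_8$, using partial information about
the quivers and calculations in small rank. They record in \cite{EL2} that
the determination of the quiver for $p\mid|W|$ is open, and \cite{EL1} ends
with a conjecture about type $A$.

Our main result, Theorem \ref{main}, describes every layer
$\rad^j/\rad^{j+1}$ as a bimodule. For the symmetric group $\Sym_n$ it has
the following consequence. Regard a composition $I$ of $n$ as a word and
factorise it into Lyndon words. If there are $f$ factors, and the
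one-letter word $a$ occurs $m_a$ times among them, put
\[
\delta(I)=(\text{number of parts of }I)-f+\sum_{a\geq1}\lfloor m_a/p\rfloor .
\]
Then \emph{the dimension of $\rad^j\Sigma(A_{n-1},p)$ is the number of
compositions $I$ of $n$ with $\delta(I)\geq j$}. There is a similar rule
in type $B$ for odd $p$, and a simpler one for $p=2$ (Theorem \ref{B2}).
The quivers are given in Corollaries \ref{quiverA} and \ref{quiverB} and
Theorem \ref{B2}. We also prove the following, whose first line is the
result of \cite{AW}.

\begin{theorem}\label{index}
The least $j$ with $\rad^j\Sigma(W,p)=0$ is as follows.
\begin{center}
\begin{tabular}{l|cc}
$W$&$p=2$&$p$ odd\\\hline
$A_{n-1}$, $n\geq3$&$n-1$&$n-1$\\
$B_n$, $n\geq2$&$n+1$&$\lceil n/2\rceil$\\
$D_n$, $n\geq4$ even&$n$&$n/2$\\
$D_n$, $n\geq5$ odd&$n$&$(n+3)/2$
\end{tabular}
\end{center}
\end{theorem}

Section \ref{series} introduces our main tool, a group of generating
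series with Witt vector coefficients which maps onto a spanning set of the
descent algebra. In Section \ref{radical} we use it to find the radical
series. Section \ref{reps} draws the consequences for each classical type,
and ends with the cases that we have not solved.

\section{Generating series}\label{series}

A composition $I$ is a word in the positive integers. We write $|I|$ for
its sum, or degree, and $\ell(I)$ for its length. The subsets of $S$
correspond to the compositions of $n$ in type $A_{n-1}$, and to the
compositions with $|I|\leq n$ in type $B_n$. In the second case the
parabolic subgroup for $I=(i_1,\dots,i_l)$ is
$B_{n-|I|}\times\Sym_{i_1}\times\dots\times\Sym_{i_l}$. If $K$ corresponds
to $I$ we write $H^I$ for $x_K$ and $\chi_I$ for $\lambda_K$.

We use the language of noncommutative symmetric functions
\cite{GKLLRT,Chow}. For a commutative ring $\Lambda$ let $N_\Lambda$ be the
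free associative $\Lambda$-algebra on $H_1,H_2,\dots$, where $H_a$ has
degree $a$, modulo the words of degree greater than $n$. Put $H_0=1$ and
identify $H^I$ with $H_{i_1}\cdots H_{i_l}$. In type $B$ this identifies
$N_\Lambda$ with the descent algebra of $B_n$ over $\Lambda$. In type $A$
it identifies $N_\Lambda$ with the direct product of the descent algebras
of $\Sym_0,\dots,\Sym_n$. The descent algebra product will be written
$\circ$, while juxtaposition in $N_\Lambda$ means concatenation.

Let $\sigma(\xi)=\sum_{a\geq0}\xi^aH_a$ and $\sigma=\sigma(1)$. For a
sequence $X=(\xi_1,\dots,\xi_l)$ in $\Lambda$ put
\[
\sigma_X=\sigma(\xi_1)\cdots\sigma(\xi_l)=\sum_IM_I(X)H^I .
\]
The $M_I$ are the monomial quasi-symmetric functions. Thus the dual space
of $N_k$ is the space $Q$ of quasi-symmetric functions over $k$ of degree
at most $n$, with $f(\sigma_X)=f(X)$.

Let $v\mapsto\bar v$ be the anti-automorphism of $N_\Lambda$ which fixes
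each $H_a$. For $g=\sigma_X$ put $\tilde g=g$ in type $A$ and
$\tilde g=\bar g\sigma g$ in type $B$. In type $B$ we have
$\tilde g=\sigma_{\tilde X}$, where
$\tilde X=(\xi_l,\dots,\xi_1,1,\xi_1,\dots,\xi_l)$. Let $\phi_g$ be the
endomorphism of the concatenation algebra which sends $H_a$ to the
component of $\tilde g$ of degree $a$. The next lemma is a form of the
multiplication rules of \cite{GR,BB}.

\begin{lemma}\label{rule}
For $g=\sigma_X$ and $v\in N_\Lambda$ we have $g\circ v=\phi_g(v)$ in type
$A$ and $g\circ v=g\phi_g(v)$ in type $B$.
\end{lemma}
\begin{proof}
Let $z_0$ be a dominant vector with stabiliser $W_J$. Solomon's rule says
that $x_Jx_K=\sum_zx_{L(z)}$, where $z$ runs over the vectors in $Wz_0$
that are dominant for $W_K$, and $L(z)=\{s\in K\mid sz=z\}$.

In type $B$ give $z\in\{-l,\dots,l\}^n$ the weight $\prod_i\xi_{|z_i|}$,
where $\xi_0=1$. The weight is $W$-invariant, and the weighted sum of the
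$x_J$ over all dominant vectors $0\leq z_1\leq\dots\leq z_n$ is $g$. Let
$K$ correspond to $I$. A vector is dominant for $W_K$ if its first $n-|I|$
coordinates are non-negative and weakly increasing, and each of the
following blocks, of sizes $i_1,i_2,\dots$, is weakly increasing. In the
weighted sum of the $x_{L(z)}$ the first block contributes the terms of
$g$ of degree at most $n-|I|$, and a block of size $a$ contributes
$\phi_g(H_a)$. The total is $g\phi_g(H^I)$. In type $A$ use vectors with
entries in $\{1,\dots,l\}$ and omit the first block.
\end{proof}

Let $q_a(g)$ be the coefficient of $H_a$ in $\tilde g$. It is
$\sum_i\xi_i^a$ in type $A$ and $1+2\sum_i\xi_i^a$ in type $B$. Put
$q_I=\prod_jq_{i_j}$. Lemma \ref{rule} shows that $\chi_I=q_I$ over $k$.

\emph{Until the end of Section \ref{radical} we assume that $p$ is odd in
type $B$. We put $c=1$ in type $A$ and $c=2$ in type $B$.}

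Over $k$ we have $\chi_{pa}=\chi_a^p$, and the $\chi_a$ with $p\nmid a$ are
algebraically independent by the Jacobian criterion. We recover a fact from
\cite{APW}: $\chi_I=\chi_J$ if and only if $I\sim J$, where $\sim$ is
generated by permuting parts and by replacing a part $pa$ with $p$ parts
$a$. Each class contains exactly one \emph{$p$-regular} partition, that is,
one with no part repeated $p$ times.

Choose $s$ with $p^s>n$. Let $\cO$ be the ring of Witt vectors of length
$s$ over $k$, so that $\cO/p\cO=k$ and $p^s\cO=0$. Let $[\xi]\in\cO$ be the
Teichm\"uller representative of $\xi\in k$. Define $\cM\subseteq N_\cO$ to
be the set of all $\sigma_X$ where $X$ is a sequence of Teichm\"uller
representatives. The elements of $N_\cO$ with constant term $1$ form a
group of finite $p$-power exponent under concatenation, so $\cM$ is a
subgroup. By Lemma \ref{rule}, $\cM$ is also a monoid under $\circ$.

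We now put the action of $\cM$ into a convenient triangular form. In type
$A$ let $T_a=H_a$ and $R_g=\phi_g$. In type $B$ every element of $\cM$ has
a unique square root in $\cM$, which is a power of that element. Let
$\rho=\sigma^{1/2}$, let $T_a$ be the component of $(\sigma-\sigma^{-1})/2$
of degree $a$, and put
\[
R_g(v)=\rho\bigl(g\circ(\rho^{-1}v)\bigr)=\kappa_g\phi_g(v),
\qquad\text{where }\kappa_g=\rho g\tilde g^{-1/2}\in\cM .
\]
In both types $g\mapsto R_g$ is a faithful representation of $(\cM,\circ)$.
Since $T_a$ is $H_a$ plus longer words, the products $T^I$ form a basis of
$N_\cO$, and the span $N^{\geq l}$ of the words of length at least $l$ is
the same in both bases. Write $R_g[I,J]$ for the coefficient of $T^I$ in
$R_g(T^J)$.

\begin{lemma}\label{triangular}
We have $R_g[I,I]=q_I(g)$. If $I\neq J$ then $R_g[I,J]=0$ unless
$\ell(I)-\ell(J)$ is a positive multiple of $c$. In type $B$ we also have
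$\bar\kappa_g=\kappa_g^{-1}$.
\end{lemma}
\begin{proof}
The element $\phi_g(T_a)$ is $q_a(g)T_a$ plus longer words, and this proves
the lemma in type $A$. In type $B$ let $\tau$ be the graded automorphism of
the concatenation algebra with $\tau(\sigma)=\sigma^{-1}$. Then
$\tau(T_a)=-T_a$, and $\tau(h)=\bar h^{-1}$ for $h\in\cM$. Hence
$\tau(\tilde g)=\tilde g^{-1}$ and
\[
\tau(\kappa_g)=\rho^{-1}\bar g^{-1}\tilde g\,\tilde g^{-1/2}
=\rho g\tilde g^{-1/2}=\kappa_g .
\]
So $\kappa_g$ involves only words $T^I$ of even length, and
$\sum_a\phi_g(T_a)=(\tilde g-\tilde g^{-1})/2$ involves only words of odd
length.
\end{proof}

Let $G$ consist of the $g\in\cM$ for which $q_1(g),\dots,q_n(g)$ are units,
and let $U$ consist of those for which they are all $1$ modulo $p$. For
$g\in G$ the matrix $R_g$ is invertible, with entries in a finite subring
of $\cO$, so it has finite order. Thus $G$ is a group under $\circ$. The
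subgroup $U$ is normal and $G/U$ embeds in $(k^\times)^n$. Since $G$ is
defined by the non-vanishing of non-zero polynomials in $X$, no non-zero
element of $Q$ vanishes on $G$. Therefore reduction modulo $p$ gives an
epimorphism $kG\to(N_k,\circ)$, and we may regard $Q$ as a space of
functions on $G$.

For a function $f$ on $G$ and $u\in U$ put
$\Delta_uf(g)=f(g\circ u)-f(g)$. We say that $f\colon G\to k$ has
\emph{order} at most $j$ if it is killed by every product of $j+1$
operators $\Delta_u$. Let $\cP_j$ be the space of such functions, and let
$\cP_j=0$ for $j<0$. The identity
\begin{equation}\label{leibniz}
\Delta_u(ff')=(\Delta_uf)f'+f(\Delta_uf')+(\Delta_uf)(\Delta_uf')
\end{equation}
shows that $\cP_i\cP_j\subseteq\cP_{i+j}$.

\begin{lemma}\label{dual}
The annihilator of $\rad^{j+1}(N_k,\circ)$ in $Q$ is $Q\cap\cP_j$.
\end{lemma}
\begin{proof}
Let $\mathfrak u$ be the augmentation ideal of $kU$. The image of the ideal
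$kG\mathfrak u$ in $N_k$ is killed by every $\chi_I$, so it lies in the
radical. The quotient by this image is a quotient of the group algebra of a
finite abelian $p'$-group, so it is semisimple. Thus the image is the
radical. As $U$ is normal, $\rad^{j+1}$ is the image of
$kG\mathfrak u^{j+1}$. Finally,
$\Delta_{u_0}\cdots\Delta_{u_j}f(g)$ is the value of $f$ on the element
$g(u_0-1)\cdots(u_j-1)$ of $kG$.
\end{proof}

\section{The radical series of $\Sigma(W,p)$}\label{radical}

A \emph{Lyndon word} is a non-empty word which is lexicographically smaller
than all its proper rotations. Every word $I$ is uniquely a weakly
decreasing product of Lyndon words \cite{Reu}. Let $m_w(I)$ be the
multiplicity of $w$ in this product. For a Lyndon word $w$ put
\[
d(w)=\ell(w)-1\quad\text{in type }A,\qquad
d(w)=\lfloor\ell(w)/2\rfloor\quad\text{in type }B .
\]
Let $w^*$ be the one-letter word $|w|$, except that $w^*$ is empty if the
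type is $B$ and $\ell(w)$ is even. In all cases
$\ell(w)-\ell(w^*)=c\,d(w)$. Let $I^*$ be obtained from $I$ by replacing
each Lyndon factor $w$ with $w^*$, and put
\[
\delta(I)=\sum_{\ell(w)\geq2}m_w(I)\,d(w)
+\sum_{a\geq1}\lfloor m_a(I)/p\rfloor .
\]
This section is devoted to the following extension of Theorem \ref{apw}.

\begin{theorem}\label{main}
Let $W=A_{n-1}$, or let $W=B_n$ with $p$ odd. Then $\Sigma(W,p)$ has a
basis $\{b_I\}$, indexed by the same compositions as $\{H^I\}$, with the
following properties.
\begin{enumerate}
\item For every $j\geq0$, $\rad^j\Sigma(W,p)$ is spanned by the $b_I$ with
$\delta(I)\geq j$.
\item For all $x,x'\in\Sigma(W,p)$,
\[
x\circ b_I\circ x'\equiv\chi_I(x)\chi_{I^*}(x')\,b_I
\pmod{\rad^{\delta(I)+1}\Sigma(W,p)} .
\]
\end{enumerate}
It is the dual basis of the quasi-symmetric functions $Y_I$ defined in
\textup{(\ref{Y})} below.
\end{theorem}

The functions $Y_I$ are modelled on Hazewinkel's polynomial generators for
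the quasi-symmetric functions \cite{Haz}. The method for computing their
orders is adapted from Jennings' theory of the radical of a modular group
algebra \cite{Jen}.

Let $E(t)=1+t+\cdots\in\mathbb{F}_p[[t]]$ be the Artin--Hasse exponential.
The map
\[
\cE(z_0,\dots,z_{s-1})=\prod_iE(z_it^{p^i})
\]
is a homomorphism from the additive group of $\cO$ to the units of
$k[t]/(t^{p^s})$; see \cite[Section 7]{Rab}. We have $\cE([\xi])=E(\xi t)$
and $\cE([\xi]z)(t)=\cE(z)(\xi t)$. If $z_0$ is the residue of $z$ and
$r<s$, then
\begin{equation}\label{AH}
\cE(p^rz)=\cE(z)^{p^r}\equiv1+z_0^{p^r}t^{p^r}\pmod{t^{p^r+1}} .
\end{equation}
Write $\gamma_m(z)$ for the coefficient of $t^m$ in $\cE(z)$.

For a Lyndon word $w$ and $r\geq0$ with $p^r|w|\leq n$, define functions on
$\cM$ by
\[
f_w(g)=R_g[w,w^*]\in\cO,\qquad y_{w,r}(g)=\gamma_{p^r}(f_w(g))\in k .
\]
In type $A$ we have simply $f_w=M_w$. In type $B$, Lemma \ref{rule} shows
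that $f_w$ is a combination of the $M_I$ with $|I|\leq|w|$, with
coefficients in $\mathbb{Z}/p^s$. So $\cE(f_w(\sigma_X))$ is the product of
the series $E(\mu t)$, where $\mu$ runs with multiplicity over the
monomials of $f_w$. It follows that $y_{w,r}$ is a quasi-symmetric function
of degree at most $p^r|w|$, and is homogeneous of that degree in type $A$.
For a letter $a$ we have $f_a=q_a$ and $y_{a,0}=\chi_a$.

We give $y_{w,r}$ the \emph{weight} $p^rd(w)$ if $\ell(w)\geq2$. For a
letter $a$ we give $y_{a,0}$ the weight $0$, and $y_{a,r}$ the weight
$p^{r-1}$ if $r\geq1$. For $|I|\leq n$ write $m_w(I)=\sum_rm_{w,r}p^r$ with
$0\leq m_{w,r}<p$, and put
\begin{equation}\label{Y}
Y_I=\prod_{w,r}y_{w,r}^{\,m_{w,r}}\in Q .
\end{equation}
The total weight of this monomial is $\delta(I)$. The next two lemmas show
that its order is at most $\delta(I)$.

For $d\geq-1$ let $\cK_d$ be the $\cO$-module of functions
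$f\colon G\to\cO$ such that $\Delta_{u_1}\cdots\Delta_{u_j}f$ takes values
in $p^{\max(0,j-d)}\cO$ for all $j\geq1$ and all $u_i\in U$. Note that
$p\cK_d\subseteq\cK_{d-1}$ for $d\geq0$. Define a strictly increasing
function $\varepsilon$ by $\varepsilon(-1)=1/p^2$, $\varepsilon(0)=1/p$ and
$\varepsilon(d)=d$ for $d\geq1$.

\begin{lemma}\label{witt}
If $f\in\cK_d$ and $m<p^s$ then $\gamma_m(f)$ has order at most
$\lfloor\varepsilon(d)m\rfloor$.
\end{lemma}
\begin{proof}
Fix $g\in G$ and $u_1,\dots,u_j\in U$. For $B\subseteq\{1,\dots,j\}$ let
$u_B$ and $\Delta_B$ be the products, in increasing order of $i\in B$, of
the $u_i$ and of the $\Delta_{u_i}$. Then
$f(g\circ u_B)=\sum_{C\subseteq B}\Delta_Cf(g)$. For $C\neq\emptyset$ write
$\cE(\Delta_Cf(g))=1+z_C$. By (\ref{AH}) the $t$-adic valuation of $z_C$ is
at least $p^{\max(0,|C|-d)}$. This is at least $|C|/\varepsilon(d)$: use
$p^i\geq1+i$ if $d\geq1$, and $p^i\geq pi$ if $d\leq0$. Now
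\[
\sum_B(-1)^{j-|B|}\cE(f(g\circ u_B))
=\cE(f(g))\sum_{\mathcal C}\prod_{C\in\mathcal C}z_C ,
\]
where $\mathcal C$ runs over the sets of non-empty subsets whose union is
$\{1,\dots,j\}$. The right side has valuation at least $j/\varepsilon(d)$.
So its coefficient of $t^m$ vanishes if $j>\varepsilon(d)m$.
\end{proof}

\begin{lemma}\label{upper}
We have $Y_I\in\cP_{\delta(I)}$. For $g,g'\in G$ the function
\[
h\longmapsto Y_I(g\circ h\circ g')-\chi_I(g)\chi_{I^*}(g')Y_I(h)
\]
lies in $\cP_{\delta(I)-1}$.
\end{lemma}
\begin{proof}
Since $\cP_i\cP_j\subseteq\cP_{i+j}$, it is enough to treat one factor
$y_{w,r}$. The factors $y_{a,0}=\chi_a$ are characters of $G/U$, so we may
assume that the weight is positive. It is then $\varepsilon(d)p^r$, where
$d=d(w)$.

For $u\in U$ the matrix $R_u-1$ is the sum of a diagonal matrix divisible
by $p$ and a matrix which raises length by at least $c$. Expand
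$R_h(R_{u_1}-1)\cdots(R_{u_j}-1)$ accordingly. If
$\ell(J')-\ell(J)\leq ce$, where $e\geq0$, then a term contributing to the
$[J',J]$ entry has at most $e$ factors of the second kind. Hence
$h\mapsto R_h[J',J]$ lies in $\cK_e$. In particular $f_w\in\cK_d$, and
Lemma \ref{witt} gives the first statement.

Next, expand the $[w,w^*]$ entry of $R_gR_hR_{g'}$. It is
$q_w(g)q_{w^*}(g')f_w(h)$ plus a combination of entries $R_h[J',J]$ with
$0\leq\ell(J')-\ell(J)\leq c(d-1)$. With $\xi=\chi_w(g)\chi_{w^*}(g')\in k$
we therefore have
\[
f_w(g\circ h\circ g')=[\xi]f_w(h)+f'(h),\qquad f'\in\cK_{d-1} .
\]
For $m=p^r$ it follows that
$y_{w,r}(g\circ h\circ g')=\sum_{i=0}^m\xi^i\gamma_i(f_w(h))\gamma_{m-i}(f'(h))$.
The term with $i=m$ is $\xi^{p^r}y_{w,r}(h)$. Each other term has order at
most $\varepsilon(d)i+\varepsilon(d-1)(m-i)$, which is less than
$\varepsilon(d)m$.
\end{proof}

To bound the orders from below we need enough elements in the dimension
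subgroups $U_e=U\cap(1+\mathfrak u^e)$. Recall that
$[U_d,U_e]\subseteq U_{d+e}$ and that $u^{\circ p}\in U_{pe}$ for
$u\in U_e$. Let $V_1$ be the group of those $u\in G$ for which every
$q_a(u)$ equals $1$ in $\cO$, and let $V_{d+1}=[V_1,V_d]$, the commutators
being taken in $G$. Then $V_d\subseteq U_d$, and for $u\in V_d$ the matrix
$R_u-1$ raises length by at least $cd$.

\begin{lemma}\label{lie}
Let $d\geq1$. The functions $y_{w,0}$ with $d(w)=d$ are linearly
independent on $V_d$.
\end{lemma}
\begin{proof}
For $u\in V_d$ let $\omega_d(u)$ be the reduction modulo $p$ of the part of
$R_u-1$ which raises length by exactly $cd$. Let $\mathfrak g_d$ be the
$k$-span of these operators on $N_k$. Since
$\omega_{d+1}([u,v])=[\omega_1(u),\omega_d(v)]$, we have
$[\mathfrak g_1,\mathfrak g_d]\subseteq\mathfrak g_{d+1}$.

Let $z\in N_k$ be a Lie polynomial in the $T_a$ of length $l\geq2$. If the
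type is $B$ and $l$ is even, let $D_z$ be left concatenation by $z$.
Otherwise let $D_z$ be the derivation which sends each $T_a$ to the
component of $z$ of degree $a$. We claim that
\begin{equation}\label{claim}
D_z\in\mathfrak g_d\quad\text{if }l=d+1\text{ in type }A,
\text{ or if }\lfloor l/2\rfloor=d\text{ in type }B .
\end{equation}

First let $d=1$, and put $T(\xi)=\sum_{a\geq1}[\xi]^aT_a$. The iterated
commutator $h\in\cM$ of $\sigma([\xi_1]),\dots,\sigma([\xi_l])$, taken under
concatenation, satisfies
\[
h\equiv1+z\pmod{N^{\geq l+1}},\qquad z=[T(\xi_1),\dots,T(\xi_l)] .
\]
Here brackets are left-normed. Modulo $p$ the $T(\xi)$ span all elements of
length one, so these $z$ span all Lie polynomials of length $l$. It
suffices to prove (\ref{claim}) for them. There are three cases.
\begin{itemize}
\item Type $A$, $l=2$. The element $u=\sigma h$ is congruent to $\sigma+z$
modulo $N^{\geq3}$. So $u\in V_1$ and $\omega_1(u)=D_z$.
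\item Type $B$, $l=3$. We have $\tilde h\equiv\sigma+2z$ modulo
$N^{\geq4}$, and $\kappa_h\equiv1$ modulo $N^{\geq3}$. So $h\in V_1$ and
$\omega_1(h)=2D_z$.
\item Type $B$, $l=2$. We have $\tilde h\equiv\sigma$ and
$\kappa_h\equiv1+z$ modulo $N^{\geq3}$. Put $u=\rho^{-1}\kappa_h\rho$.
Since $\bar\kappa_h=\kappa_h^{-1}$ we have $\tilde u=\sigma$, and $R_u$ is
left concatenation by $\kappa_h$. So $u\in V_1$ and $\omega_1(u)=D_z$.
\end{itemize}

Now let $d>1$. By the Jacobi identity, the Lie polynomials of length $l$
are spanned by the brackets $z=[T_{a_1},\dots,T_{a_l}]$ in which $a_1$ is
a largest index. Put $b=a_1+\dots+a_{c+1}$ and
\[
z'=[T_{a_1},\dots,T_{a_{c+1}}],\qquad
z''=[T_b,T_{a_{c+2}},\dots,T_{a_l}] .
\]
As $b$ exceeds every $a_i$, we have $D_{z'}(z'')=z$. The letter of degree
$a_1+\dots+a_l$ does not occur in $z'$, and so $[D_{z'},D_{z''}]=D_z$. By
induction this lies in $[\mathfrak g_1,\mathfrak g_{d-1}]$, which proves
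(\ref{claim}).

For $u\in V_d$ and $d(w)=d$, the value $y_{w,0}(u)$ is the $[w,w^*]$ entry
of $\omega_d(u)$. For $z$ as in (\ref{claim}), the $[w,w^*]$ entry of $D_z$
is the coefficient of $T^w$ in $z$. These coefficients are linearly
independent functions of $z$, because for each Lyndon word $w$ there is a
Lie polynomial equal to $T^w$ plus lexicographically larger rearrangements
of $T^w$ \cite[Theorem 5.1]{Reu}.
\end{proof}

\begin{lemma}\label{test}
Let $e\geq1$ and let $\iota$ be the identity of $G$. The functions
$y_{w,r}-y_{w,r}(\iota)$, for $y_{w,r}$ of weight $e$, are linearly
independent on $U_e$.
\end{lemma}
\begin{proof}
Suppose that there is a non-trivial relation, and let $d$ be the largest
value of $d(w)$ occurring in it.

Assume first that $d\geq1$, so that $e=p^rd$ for some $r$. Let $u\in V_d$
and $v=u^{\circ p^r}\in U_e$. Then $R_v$ is $1+p^r(R_u-1)$ plus a matrix
which raises length by at least $2cd$. So $f_w(v)=f_w(\iota)$ if $d(w)<d$.
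If $d(w)=d$ then $f_w(\iota)=0$ and $f_w(v)=p^rf_w(u)$, so
$y_{w,r}(v)=y_{w,0}(u)^{p^r}$ by (\ref{AH}). Evaluating the relation at $v$
and taking $p^r$th roots contradicts Lemma \ref{lie}.

Now assume that $d=0$, so that $e=p^{r-1}$ and only functions $y_{a,r}$
occur. For $\xi\in k$ let $u=\sigma\,\sigma([\xi])^p$ in type $A$ and
$u=\sigma([\xi])^p$ in type $B$. Then $q_a(u)=1+cp[\xi^a]$. Hence $u\in U$,
and $v=u^{\circ e}\in U_e$ has $q_a(v)=1+p^rz$. The residue $z_0$ of $z$ is
$c\xi^a$, except that it is $\xi^a+\xi^{2a}$ if $p=2$ and $r\geq2$. By
(\ref{AH}), $y_{a,r}(v)-y_{a,r}(\iota)=z_0^{p^r}$. For distinct $a$ these
are non-zero polynomials in $\xi$ of distinct degrees, and again we have a
contradiction.
\end{proof}

\begin{lemma}\label{lower}
The $Y_I$ with $\delta(I)=j$ are linearly independent modulo $\cP_{j-1}$.
\end{lemma}
\begin{proof}
Define spaces $\cP'_j$ of functions on $U$ in the same way as $\cP_j$, and
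form the commutative graded algebra $\bigoplus_j\cP'_j/\cP'_{j-1}$. Its
component of degree zero is $k$. Each $y_{w,r}$ of weight $e\geq1$ defines
an element of degree $e$, which we call a variable. By (\ref{leibniz}), for
$u\in U_e$ the operator $\Delta_u$ induces a derivation of degree $-e$. It
sends a variable $y$ of weight $e$ to the constant $y(u)-y(\iota)$, and it
kills the variables of smaller weight. By Lemma \ref{test}, for each
variable $y$ of weight $e$ some linear combination $\partial_y$ of these
derivations sends $y$ to $1$ and kills all other variables of weight at
most $e$.

It follows that the monomials in the variables with all exponents less than
$p$ are linearly independent. Indeed, take a non-trivial homogeneous
relation of least degree, and let $y$ be a variable of greatest weight
occurring in it. Then $\partial_y$ acts on the relation as the formal
partial derivative, and yields a non-trivial relation of smaller degree.

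A linear combination of the $Y_I$ with $\delta(I)=j$ has the form
$\sum_\mu\zeta_\mu\mu$. Here $\mu$ runs over such monomials of weight $j$,
and $\zeta_\mu$ is a linear combination of the $\chi_\nu$ with $\nu$ a
$p$-regular partition. Suppose that this sum lies in $\cP_{j-1}$. Translate
it on the left by $g\in G$ and restrict to $U$. By Lemma \ref{upper},
translation multiplies each $\mu$ by a non-zero scalar, modulo $\cP_{j-1}$.
So $\zeta_\mu(g)=0$ for all $\mu$ and $g$. The $\chi_\nu$ are distinct
characters of $G$, and therefore all the coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{upper} and \ref{lower} the $Y_I$ with $|I|\leq n$ are
linearly independent. Their number is $\dim Q$, so they form a basis of
$Q$. The same lemmas then show that $Q\cap\cP_j$ is spanned by the $Y_I$
with $\delta(I)\leq j$. Let $\{b_I\}$ be the dual basis of $N_k$. Lemma
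\ref{dual} gives the first statement for $(N_k,\circ)$. Lemma \ref{upper}
gives the second when $x$ and $x'$ come from $G$, and hence in general by
linearity. This completes the proof in type $B$. In type $A$ each $Y_I$ is
homogeneous of degree $|I|$, so the $b_I$ with $|I|=n$ form a basis of the
direct factor $\Sigma(A_{n-1},p)$.
\end{proof}

\section{Representation Theory of $\Sigma(W,p)$}\label{reps}

We use left modules. The quiver has $\dim\mathrm{Ext}^1(\alpha,\beta)$
arrows from $\alpha$ to $\beta$; with the opposite convention for
multiplication all arrows are reversed. In the cases covered by Theorem
\ref{main} the irreducible modules are labelled by the $\sim$-classes of
compositions. Let $P_\alpha$ be the projective cover of the irreducible
module $\alpha$. Multiplying each layer of the radical series on the right
by a primitive idempotent, we obtain

\begin{corollary}\label{cartan}
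Under the hypotheses of Theorem \ref{main}, the multiplicity of $\beta$ in
$\rad^jP_\alpha/\rad^{j+1}P_\alpha$ is the number of $I$ with
$\delta(I)=j$, $I\sim\beta$ and $I^*\sim\alpha$.
\end{corollary}

The quiver is the case $j=1$. To describe it, write
$\chi_\alpha=\prod_{p\nmid i}\chi_i^{n_i}$. Thus $n_i$ is the number of
parts $i$ in the partition equivalent to $\alpha$ which has no part
divisible by $p$. Put
\[
L(\alpha)=\sum_{i:\,n_i>0}\lfloor\log_pn_i\rfloor .
\]
For a positive integer $a$ let $a'$ be its largest divisor prime to $p$, so
that $\chi_a=\chi_{a'}^{a/a'}$.

\subsection{Representation Theory of $\Sigma(A_{n-1},p)$}

\begin{corollary}\label{quiverA}
The quiver of $\Sigma(A_{n-1},p)$ has $L(\alpha)$ loops at $\alpha$. If
$\alpha\not\sim\beta$ there is at most one arrow from $\alpha$ to $\beta$.
There is one if and only if some partition equivalent to $\alpha$ is
obtained from a partition equivalent to $\beta$ by adding together two
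unequal parts.
\end{corollary}
\begin{proof}
We have $\delta(I)=1$ exactly when the Lyndon factors of $I$ are the parts
of a $p$-regular partition $\nu$ together with either $p$ further copies of
a letter $a$, or one word $(a,b)$ with $a<b$.

The first kind gives a loop at $\chi_\nu\chi_{pa}$. The number of $a$ for
which $\chi_{pa}$ divides the monomial $\chi_\alpha$ is $L(\alpha)$.

The second kind gives an arrow from $\chi_\nu\chi_{a+b}$ to
$\chi_\nu\chi_a\chi_b$. It remains to show that the quotient
$\chi_a\chi_b/\chi_{a+b}$ is not $1$ and that it determines $\{a,b\}$.

Suppose that $(a+b)'$ differs from $a'$ and $b'$. There is then no
cancellation, and the numerator determines $\{a,b\}$. This is clear if
$a'\neq b'$. If $a'=b'$ it follows from the base $p$ expansion of the
exponent, and in this case $(a+b)'>a'$.

Otherwise, after interchanging $a$ and $b$ if necessary, $a+b=p^ia$ with
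$p^i>2$. The quotient is $\chi_b/\chi_{a'}^{b/a'}$, with $b'>a'$. This form
does not arise in the previous case, and it determines $b$ and $a=a'b/b'$.
\end{proof}

For example, the layers of $\Sigma(A_4,p)$ have dimensions $3,7,5,1$ when
$p=2$, and $7,5,3,1$ when $p>5$. For $p=2$ there are two loops at $(4,1)$
and one at $(3,2)$.

\subsection{Representation Theory of $\Sigma(B_n,p)$}

\begin{corollary}\label{quiverB}
Let $p$ be odd. The radical of $\Sigma(B_n,p)$ has nilpotency index
$\lceil n/2\rceil$. The quiver has $L(\alpha)$ loops at $\alpha$. Its other
arrows correspond to the pairs $(\nu,w)$, where $\nu$ is a $p$-regular
partition, $w$ is a Lyndon word of length $2$ or $3$, and
$|\nu|+|w|\leq n$. The arrow goes from $\nu$ to $\nu w$ if $\ell(w)=2$, and
from $\nu w^*$ to $\nu w$ if $\ell(w)=3$.
\end{corollary}
\begin{proof}
A Lyndon word of length at least $2$ has $\ell(w)<|w|$. Hence
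$\delta(I)<|I|/2$ for non-empty $I$, and $\delta(I)\leq\lceil n/2\rceil-1$
for all $I$. The Lyndon word $(1^{n-2},2)$ attains this bound.

The arrows are read off as in type $A$. Those that come from a word of
length $2$ are clearly not loops. A word of length $3$ could give a loop
only if its letters and their sum all had the same $p'$-part. A sum of
three powers of $p$ would then be a power of $p$. This forces $p=3$ and
three equal letters, so the word is not a Lyndon word.
\end{proof}

The prime $2$ behaves quite differently.

\begin{theorem}\label{B2}
For every $j\geq0$, $\rad^j\Sigma(B_n,2)$ is spanned by the $x_K$ with
$|K|\leq n-j$. Hence the $j$th layer has dimension $\binom nj$, the quiver
is one vertex with $n$ loops, and the nilpotency index is $n+1$.
\end{theorem}
\begin{proof}
We must show that $\rad^j=N_k^{\geq j}$. Let $J=(j_1,\dots,j_m)$. By Lemma
\ref{rule} the coefficient of $H^{J'}$ in $\sigma_X\circ H^J$ is
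\begin{equation}\label{coef}
\sum M_{J_0}(X)M_{J_1}(\tilde X)\cdots M_{J_m}(\tilde X),
\end{equation}
summed over the factorisations $J'=J_0J_1\cdots J_m$ with $|J_i|=j_i$ for
$i\geq1$. The coefficient of $M_I(X)$ in (\ref{coef}) is the coefficient of
$H^{J'}$ in $H^I\circ H^J$.

Let $i\geq1$. A term of $M_{J_i}(\tilde X)$ which involves $\ell(J_i)$
different variables comes from a set of positions in $\tilde X$ which
avoids the middle and contains no two mirror images. Reflecting the chosen
position nearest to the middle pairs off these terms without changing their
values, so they cancel modulo $2$. Hence every monomial of (\ref{coef})
involves at most $\ell(J')-m$ variables. This shows that
$N_k^{\geq i}\circ N_k^{\geq j}\subseteq N_k^{\geq i+j}$. Thus
$N_k^{\geq1}$ is a nilpotent ideal of codimension one, so it is the
radical, and $\rad^j\subseteq N_k^{\geq j}$.

For $i\geq1$ the constant term of $M_{J_i}(\tilde X)$ is $1$ if
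$\ell(J_i)=1$ and is $0$ otherwise. By (\ref{coef}), $H^I\circ H^J$ is
therefore $H^{IJ}$ plus words of lower degree whenever $|I|+|J|\leq n$. So
the products $H_{i_1}\circ\dots\circ H_{i_l}$ with $i_1+\dots+i_l\leq n$
are linearly independent. Those with $l\geq j$ lie in $\rad^j$, and there
are $\dim N_k^{\geq j}$ of them.
\end{proof}

\subsection{Representation Theory of $\Sigma(D_n,p)$}

We now prove the last two lines of Theorem \ref{index}, so let $n\geq4$.
The use of a map from type $B$ to type $D$, and the parity argument with
the longest element, follow \cite{BP}. The separate treatment of odd and
even parts when $n$ is odd is close in spirit to \cite{Sal2}.

The faces of a reflection arrangement form a semigroup, in which the
product of the faces containing $z$ and $z'$ is the face containing
$Cz+z'$ for large $C$. By Bidigare's theorem \cite{Bid,Bro} the descent
algebra is anti-isomorphic to the algebra of $W$-invariants in the
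semigroup algebra, with $x_K$ corresponding to the sum of the faces of type
$K$.

Let $(\Gamma,\circ)$ be the opposite of the algebra of $D_n$-invariants in
the face algebra of $B_n$ over $k$. It has a basis of orbit sums, namely
$H^I$ for $|I|<n$ and $H^I_+,H^I_-$ for $|I|=n$, where the sign is that of
the product of the coordinates. It contains $\cA=\Sigma(B_n,p)$, with
$H^I=H^I_++H^I_-$ for $|I|=n$. Sending a face to the face of $D_n$ which
contains it preserves products, and also stabilisers in $D_n$. So it
induces an epimorphism $\pi\colon\Gamma\to\Sigma(D_n,p)$ which maps basis
elements to basis elements. The only coincidences are
\[
\pi(H^{1I}_+)=\pi(H^{1I}_-)=\pi(H^I)\qquad(|I|=n-1).
\]
By Theorem \ref{apw} the radical of a descent algebra is its set of
nilpotent elements, so $\pi(\rad\cA)\subseteq\rad\Sigma(D_n,p)$.

Let $F_i\subseteq\Sigma(D_n,p)$ be the span of the $x_K$ with
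$|K|\leq n-i$. The radical maps $F_i$ into $F_{i+1}$ by left
multiplication, and $F_n=kx_\emptyset$. Let $\Omega(W)$ be the parabolic
Burnside ring of $W$ over $k$. This is the commutative quotient of
$\Sigma(W,p)$ in which $x_K$ becomes the $W$-set $W/W_K$, and it has a
basis indexed by the conjugacy classes of parabolic subgroups \cite{APW}.
Restriction $\Res\colon\Omega(D_n)\to\Omega(\Sym_n)$ is an algebra
homomorphism, and induction satisfies $\Ind(b)z=\Ind(b\Res z)$. The next
lemma is a known property of the character ring of $\Sym_n$ \cite{Bon}; we
deduce it from Theorem \ref{main}.

\begin{lemma}\label{burnside}
Any product of more than $n/p$ nilpotent elements of $\Omega(\Sym_n)$ is
zero.
\end{lemma}
\begin{proof}
The dual of $\Omega(\Sym_n)$ is the space of symmetric functions of degree
$n$. If $I$ is a partition of $n$ then its Lyndon factors are letters, so
$Y_I$ is symmetric and $\delta(I)\leq n/p$. By counting, these $Y_I$ span
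the dual. Hence $\rad^j\Sigma(A_{n-1},p)$ maps to zero if $j>n/p$.
\end{proof}

\begin{proposition}
The radical of $\Sigma(D_n,2)$ has nilpotency index $n$.
\end{proposition}
\begin{proof}
By Theorem \ref{B2}, $\rad^{n-1}$ contains
$\pi(H^{(1^{n-1})})=x_\emptyset\neq0$. On the other hand
$\rad^n\subseteq kx_\emptyset$, and $x_\emptyset$ has non-zero image in
$\Omega(D_n)$. So it suffices to show that a product of $n$ nilpotent
elements of $\Omega(D_n)$ is zero.

The image of $H^I_+$ is induced from $\Sym_n$, and $\cA$ is local. Hence
each element of $\Omega(D_n)$ is the sum of a scalar, the image of an
element of $\rad\cA$, and an element $\Ind(b)$. If the element is nilpotent
then applying $\lambda_S$ shows that the scalar is zero, and so $\Ind(b)$
is nilpotent too. Expand a product of $n$ such elements. A term with a
factor $\Ind(b)$ has the form $\Ind(b\Res z_2\cdots\Res z_n)$ with the
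$z_i$ nilpotent, and vanishes by Lemma \ref{burnside}. The remaining term
is the image of an element of $\rad^n\cA=kH^{(1^n)}$, and
$\pi(H^{(1^n)})=2x_\emptyset=0$.
\end{proof}

\begin{proposition}
If $p$ is odd and $n$ is even, the radical of $\Sigma(D_n,p)$ has
nilpotency index $n/2$.
\end{proposition}
\begin{proof}
The longest element $w_0=\sum_K(-1)^{|K|}x_K$ is central, and it acts on
$F_i/F_{i+1}$ as $(-1)^i$. Put $e_\pm=(1\pm w_0)/2$. By induction
$e_+\rad^j\subseteq F_{2j}$ and $e_-\rad^j\subseteq F_{2j+1}$, so
$\rad^{n/2}\subseteq kx_\emptyset$. The image of $x_\emptyset$ in
$\Omega(\Sym_n)$ is $2^{n-1}$ times the regular $\Sym_n$-set, which is not
zero. The image of $\rad^{n/2}$ is zero by Lemma \ref{burnside}. Hence
$\rad^{n/2}=0$.

For $I=(1^{n-2},2)$ the element $b_I$ of Theorem \ref{main} lies in
$\rad^{n/2-1}\cA$. It is killed by the $Y_J$ with $|J|<n$, which by
counting span the quasi-symmetric functions of degree less than $n$. So
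$b_I$ is homogeneous of degree $n$. The map $\pi$ is injective on such
elements of $\cA$, and therefore $\rad^{n/2-1}\neq0$.
\end{proof}

From now on $p$ and $n$ are odd. Define a linear map $v\mapsto v^\sharp$
from $\cA$ to $\Gamma$ by $(H^I)^\sharp=H^I_+-H^I_-$ if $|I|=n$, and
$(H^I)^\sharp=0$ otherwise. If $\cB$ is its image then
$\Gamma=\cA\oplus\cB$. For $h=\sigma_X$ put
$\hat X=(-\xi_l,\dots,-\xi_1,\xi_1,\dots,\xi_l)$, and let $\psi_h$ be the
graded endomorphism of the concatenation algebra with
$\psi_h(\sigma)=\sigma_{\hat X}$. For $v,v'\in\cA$, with $v'$ homogeneous
of degree $n$, we have
\begin{equation}\label{Drule}
h\circ v'^\sharp=\phi_h(v')^\sharp,\qquad
h^\sharp\circ v=(h\psi_h(v))^\sharp,\qquad
h^\sharp\circ v'^\sharp=\psi_h(v').
\end{equation}
To see this, sum the faces containing the vectors $z\in\{-l,\dots,l\}^n$,
with weights $\prod_i\xi_{z_i}$. If $\xi_{-i}=\xi_i$ and $\xi_0=1$ the sum
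is $h$. If $\xi_{-i}=\xi_i$ and $\xi_0=0$ it is the component of $h$ of
degree $n$. If $\xi_{-i}=-\xi_i$ it is $h^\sharp$. The semigroup product of
two such sums is the sum for the lexicographic product of the two weight
sequences. This gives (\ref{Drule}) when $v$ and $v'$ come from series
$\sigma_{X'}$, and the general case follows by linearity.

\begin{proposition}\label{Dodd}
If $p$ is odd and $n=2m+1$, the radical of $\Sigma(D_n,p)$ has nilpotency
index $m+2$. Moreover $\rad\Gamma=\rad\cA\oplus\cB$.
\end{proposition}
\begin{proof}
Let the \emph{height} of a composition $I$ be the number of its odd parts
plus twice the number of its even parts. It is at most $|I|$ and has the
same parity as $|I|$. A composition of $a$ has height at least that of
$(a)$. The difference is at least $2$ if it has three or more parts, or if
$a$ is odd and it has two or more parts.

Use the basis of $\Gamma$ formed by the $\rho^{-1}T^I$ with $|I|\leq n$ and
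the $(T^I)^\sharp$ with $|I|=n$, and give each the height of $I$. Recall
from the proof of Lemma \ref{triangular} that $\kappa_h$ involves only
words of even length, and $\phi_h(T_a)$ only words of odd length. So left
multiplication by $x\in\cA$ multiplies the basis element labelled $I$ by
$\chi_I(x)$, modulo terms whose height is larger by at least $2$. Thus
$\rad\cA$ raises height by at least $2$.

If $a$ is odd then the coefficient of $T_a$ in $\psi_h(T_a)$ is zero. Every
composition of $n$ has an odd part, so by (\ref{Drule}) $\cB$ raises the
height of each basis element with $|I|=n$ by at least $2$. It raises the
height of the others by at least $1$, since a factor of positive degree
must be adjoined. Also $\cB\circ\Gamma$ lies in the span of the basis
elements with $|I|=n$, and this span is a left ideal.

Hence a product of $j$ elements of $\rad\cA\cup\cB$ raises height by at
least $2j-1$, and is zero if $j\geq m+2$. In particular
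$\cB\circ\cB\subseteq\rad\cA$. So $\rad\cA\oplus\cB$ is a nilpotent ideal
with semisimple quotient. It is therefore $\rad\Gamma$, and
$\rad^{m+2}\Gamma=0$.

For the lower bound take $h=\sigma$ and $\psi=\psi_h$, so that
$\psi(H_a)=\sum_{i=0}^a(-1)^iH_iH_{a-i}$. By (\ref{Drule}) the $(m+1)$th
power of $H_n^\sharp$ is $\psi^m(H_n)$ or $\psi^m(H_n)^\sharp$. Consider
the coefficient of the word $(2^m,1)$ in $\psi^m(H_n)$. Each application of
$\psi$ must split an odd part. The length can rise by only $m$ in all, so
no even part is ever split, and the successive words are $(2^j,n-2j)$. The
coefficient is thus $\prod_{j<m}2^j\neq0$. As $(2^m,1)$ does not begin with
$1$, this term survives under $\pi$.
\end{proof}

Together with Corollary \ref{quiverB} and Theorem \ref{B2}, these three
propositions complete the proof of Theorem \ref{index}.

\subsection{The remaining cases}

One would like an analogue of Theorem \ref{main} for every finite Coxeter
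group, and we have not obtained one. The exceptional types are a finite
problem, which we have not considered; see \cite{EL2} for calculations of
quivers. In type $D$ we have found the length of the radical series but not
its layers. To our knowledge the quiver in this type is not known even in
characteristic zero. Our last result shows that the absence of multiple
arrows between distinct vertices in type $A$ has no counterpart there.

\begin{proposition}
Let $p$ and $e$ be odd, and let $n=27e$. The quiver of $\Sigma(D_n,p)$ has
two distinct vertices which are joined by at least $e+1$ parallel arrows.
\end{proposition}
\begin{proof}
For $a$ odd and $b$ even put $c_{a,b}(X)=M_{(a,b)}(\hat X)$. By
(\ref{Drule}), multiplying $\sigma_X^\sharp$ by $\sigma_{X'}$ on the left
or right replaces $\hat X$ with the lexicographic product
$\hat X\tilde X'$ or $\tilde X'\hat X$ respectively. If $p_a$ denotes a
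power sum, then
\[
M_{(a,b)}(ZZ')=M_{(a,b)}(Z)p_a(Z')p_b(Z')+p_{a+b}(Z)M_{(a,b)}(Z') .
\]
The odd power sums vanish on $\hat X$. So left multiplication scales
$c_{a,b}$ by $\chi_a\chi_b$, and right multiplication scales it by
$\chi_{a+b}$.

Put $C_1=c_{3,4}c_{5,6}c_{7,2}$ and $C_2=c_{5,2}c_{7,4}c_{3,6}$. For
$0\leq i\leq e$ define a linear form on $\Gamma$ which vanishes on $\cA$
and takes $\sigma_X^\sharp$ to $C_1^iC_2^{e-i}(X)$. Each of these forms is
an eigenvector for $\cA$, with character
$(\chi_2\chi_3\chi_4\chi_5\chi_6\chi_7)^e$ on the left and the different
character $(\chi_7\chi_9\chi_{11})^e$ on the right. By Proposition
\ref{Dodd} they vanish on $\rad^2\Gamma$. They vanish on $\ker\pi$ because
no variable occurs with exponent $1$ in any of their monomials.

Finally, $c_{a,b}(1,\xi)=-(1+2\xi^a+\xi^{a+b})$. So $-C_1(1,\xi)$ and
$-C_2(1,\xi)$ both have constant term $1$, while their coefficients of
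$\xi^{10}$ are $4$ and $6$. Thus $C_1/C_2$ is not constant, and the $e+1$
forms are linearly independent on $\cB\subseteq\rad\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APW} M.D. Atkinson, G. Pfeiffer and S.J. van Willigenburg, The
$p$-modular descent algebras, \emph{Algebr. Represent. Theory} 5 (2002),
101--113; arXiv:0706.2908.

\bibitem{AW} M.D. Atkinson and S.J. van Willigenburg, The $p$-modular
descent algebra of the symmetric group, \emph{Bull. London Math. Soc.} 29
(1997), 407--414.

\bibitem{BeL} D.J. Benson and K.J. Lim, Projective modules and cohomology
for integral basic algebras, arXiv:2407.05531.

\bibitem{BB} F. Bergeron and N. Bergeron, A decomposition of the descent
algebra of the hyperoctahedral group I, \emph{J. Algebra} 148 (1992),
86--97.

\bibitem{Bid} T.P. Bidigare, \emph{Hyperplane arrangement face algebras and
their associated Markov chains}, Ph.D. thesis, University of Michigan, 1997.

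\bibitem{BL1} D. Blessenohl and H. Laue, On the descending Loewy series of
Solomon's descent algebra, \emph{J. Algebra} 181 (1996), 693--724.

\bibitem{BL2} D. Blessenohl and H. Laue, The module structure of Solomon's
descent algebra, \emph{J. Aust. Math. Soc.} 72 (2002), 317--333.

\bibitem{Bon} C. Bonnaf\'e, On the character ring of a finite group,
preprint, 2006.

\bibitem{BP} C. Bonnaf\'e and G. Pfeiffer, Around Solomon's descent
algebras, \emph{Algebr. Represent. Theory} 11 (2008), 577--602.

\bibitem{Bro} K.S. Brown, Semigroups, rings, and Markov chains,
\emph{J. Theoret. Probab.} 13 (2000), 871--938.

\bibitem{Chow} C.-O. Chow, \emph{Noncommutative symmetric functions of type
$B$}, Ph.D. thesis, MIT, 2001.

\bibitem{EL1} K. Erdmann and K.J. Lim, The representation type of the
descent algebras of type $A$, arXiv:2407.06471.

\bibitem{EL2} K. Erdmann and K.J. Lim, The representation type of the
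descent algebras, arXiv:2604.21619.

\bibitem{GR} A.M. Garsia and C. Reutenauer, A decomposition of Solomon's
descent algebra, \emph{Adv. Math.} 77 (1989), 189--262.

\bibitem{GKLLRT} I.M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V.S. Retakh
and J.-Y. Thibon, Noncommutative symmetric functions, \emph{Adv. Math.} 112
(1995), 218--348.

\bibitem{Haz} M. Hazewinkel, Explicit polynomial generators for the ring of
quasi-symmetric functions over the integers, arXiv:math/0410366.

\bibitem{Jen} S.A. Jennings, The structure of the group ring of a $p$-group
over a modular field, \emph{Trans. Amer. Math. Soc.} 50 (1941), 175--185.

\bibitem{Rab} J. Rabinoff, The theory of Witt vectors, arXiv:1409.7445.

\bibitem{Reu} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University
Press, 1993.

\bibitem{Sal1} F.V. Saliola, On the quiver of the descent algebra,
\emph{J. Algebra} 320 (2008), 3866--3894.

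\bibitem{Sal2} F.V. Saliola, The Loewy length of the descent algebra of
type $D$, arXiv:0708.4070.

\bibitem{Sch} M. Schocker, The descent algebra of the symmetric group,
\emph{Fields Inst. Commun.} 40 (2004), 145--161.

\bibitem{Sol} L. Solomon, A Mackey formula in the group ring of a Coxeter
group, \emph{J. Algebra} 41 (1976), 255--268.

\end{thebibliography}

\end{document}
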